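# A short proof that powers of minor-free graphs have bounded reduced bandwidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonnet, Kwon and Wood proved that fixed powers of $K_t$-minor-free graphs have bounded reduced bandwidth. We give a short proof. It uses one explicitly defined family of partitions, two merging moves, and one induction over a tree. Its only external input is the layered-treewidth form of the Graph Minor Structure Theorem, which is weaker than the product structure theorem used originally. The proof also applies to all classes of bounded layered treewidth, and it lowers the bound for planar graphs from 466 to 179.

## 1. Introduction

Graphs are finite and simple. Let $H$ be a graph and let $\mathcal P$ be a partition of a subset of $V(H)$. The *red graph* of $\mathcal P$ has the parts as its vertices. Two distinct parts are adjacent in it if $H$ has both an edge and a non-edge between them.

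A graph has *bandwidth* at most $c$ if its vertices can be listed so that the ends of each edge are at most $c$ positions apart. The *reduced bandwidth* $\operatorname{bw}^{\downarrow}(H)$ is the least $c$ such that the partition of $V(H)$ into singletons can be turned into $\{V(H)\}$ by merging two parts at a time, with every red graph having bandwidth at most $c$. This is the usual partition form of the definition by trigraphs. Using maximum degree in place of bandwidth gives the *twin-width* $\operatorname{tww}(H)$.

The power $G^r$ joins distinct vertices at distance at most $r$ in $G$. We reprove the main theorem of Bonnet, Kwon and Wood.

**Theorem 1 ([4]).** *For all positive integers $t,r$ there is $c$ such that $\operatorname{bw}^{\downarrow}(G^r)\le c$ for every $K_t$-minor-free graph $G$.*

### Previous work

Bonnet, Kim, Thomassé and Watrigant [3] proved that proper minor-closed classes have bounded twin-width, and [2] gives a shorter proof. Planar graphs have twin-width at most 8 [8], and graphs of Euler genus $\gamma\ge1$ have twin-width $O(\sqrt\gamma)$ [11]. These results bound only the degrees of the red graphs.

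The only proof of Theorem 1 that I know is the one in [4]. It starts from the Graph Minor Product Structure Theorem [6] and proves three successive lemmas about trigraphs on products. Each lemma maintains three or four conditions while the trigraph, the product and the decomposition change. A final induction attaches gadget paths to each bag to preserve distances, and embeds the result in a new product.

Bonnet, Chang, Duron, Geniet and Kwon [1] have since shown that first-order transductions preserve bounded reduced bandwidth. This reduces Theorem 1 to the case $r=1$, which still needs [4].

### The external input

A *layering* of a graph is a function $\lambda$ from its vertices to $\mathbb N_0$ with $|\lambda(u)-\lambda(v)|\le1$ for every edge $uv$. Its *layers* are the sets $\lambda^{-1}(i)$. A graph has *layered treewidth* at most $k$ if it has a layering and a tree-decomposition such that every bag has at most $k$ vertices in each layer.

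In a tree-decomposition $(B_x)$ of $G$, the *adhesion sets* are the intersections $B_x\cap B_y$ for adjacent nodes $x,y$. The *torso* at $x$ is $G[B_x]$ with each adhesion set at $x$ made into a clique.

**Theorem 2 (Robertson and Seymour [12]; Dujmović, Morin and Wood [7, Theorem 22 and Lemma 26]).** *For every $t$ there is $k$ such that every $K_t$-minor-free graph has a tree-decomposition in which every adhesion set has size at most $k$, and every torso has layered treewidth at most $k$ after deleting at most $k$ vertices.*

See also [9, Section 2] for this formulation. Our proof therefore rests on the Graph Minor Structure Theorem, as the original does.

No part of the argument of [4] has been moved into Theorem 2, since it follows at once from the result that [4] quotes from [6]. That result makes each torso, after deleting at most $a$ vertices, a subgraph of $J\boxtimes P$, where $J$ has treewidth at most $h$ and $P$ is a path. The layers $V(J)\times\{p\}$ and the bags $D\times V(P)$, for bags $D$ of $J$, give layered treewidth at most $h+1$. Adhesion sets are cliques of torsos, so they have size at most $2(h+1)+a$.

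### What is new

Sections 2–4 prove the following theorem from first principles. Together with Theorem 2, it gives Theorem 1.

**Theorem 3.** *Let $a\ge0$ and $k,r\ge1$ be integers. Suppose that $G$ has a tree-decomposition in which every adhesion set has size at most $a$, and every torso has layered treewidth at most $k$ after deleting at most $a$ vertices. Then*
$$\operatorname{bw}^{\downarrow}(G^r)\le 2(r+1)q-1,\qquad\text{where } q=(r+2)^{2a+(2r+1)k}.$$

No product structure is assumed. This is a real weakening of the hypothesis: graphs of layered treewidth 1 need not embed in $J\boxtimes P$ with $J$ of bounded treewidth [5].

The plan of merging within layers along a tree-decomposition comes from [4]. So does the use of distance profiles to count neighbourhoods outside a window of layers. That merges of boundedly many parts can be made in any order is a standard observation from [3].

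The simplification is to take the partition by these neighbourhoods as the entire inductive invariant, and to define it in the fixed graph $G^r$. No graph is modified during the induction, so no gadgets or auxiliary host graphs are needed. We pass from one torso to the next by repeatedly halving the layering.

## 2. Two merging moves

Fix $G,a,k,r,q$ as in Theorem 3, and put
$$V=V(G),\qquad H=G^r,\qquad c=2(r+1)q-1.$$
All red graphs refer to $H$. A partition of $U\subseteq V$ is *reachable* if it can be obtained from the partition of $U$ into singletons by merging two parts at a time, with every red graph, including the last, having bandwidth at most $c$. We must show that $\{V\}$ is reachable.

Let $U\subseteq V$ and let $\lambda\colon V\to\mathbb N_0$ be any function. We still call the sets $\lambda^{-1}(i)$ layers. The *window* of layer $i$ is
$$W_i=\{w\in U:\ |\lambda(w)-i|\le r\}.$$

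**Definition.** Let $\mathcal P(U,\lambda)$ be the partition of $U$ in which two vertices are in the same part if and only if they lie in the same layer $i$ and have the same $H$-neighbours in $V\setminus W_i$.

The pair $(U,\lambda)$ is *narrow* if $\mathcal P(U,\lambda)$ has at most $q$ parts in each layer. It is *good* if it is narrow and $\mathcal P(U,\lambda)$ is reachable.

Every pair with $|U|\le1$ is good.

**Lemma 4.** *A narrow pair $(U,\lambda)$ is good in each of the following cases.*

- **Union.** *$U$ is the disjoint union of $U_1$ and $U_2$, and both $(U_1,\lambda)$ and $(U_2,\lambda)$ are good.*
- **Halving.** *$\lambda=\lfloor\mu/2\rfloor$, and $(U,\mu)$ is good.*

*Proof.* We use the following observation twice.

> $(*)$ Let $X,X'$ be distinct parts. If all vertices of $X$ have the same $H$-neighbours in $X'$, and all vertices of $X'$ have the same $H$-neighbours in $X$, then $XX'$ is not a red edge.

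Indeed, for $u,v\in X$ and $u',v'\in X'$ we have $uu'\in E(H)\iff vu'\in E(H)\iff vv'\in E(H)$.

Let $\mathcal Q=\mathcal P(U_1,\lambda)\cup\mathcal P(U_2,\lambda)$ in the union case, and let $\mathcal Q=\mathcal P(U,\mu)$ in the halving case.

First, $\mathcal Q$ is reachable. For halving this is assumed. For a union, perform the merges for $U_1$ and then those for $U_2$. Throughout, the vertices of any one part inside $U_j$ have the same $H$-neighbours outside $U_j$. By $(*)$, no red edge runs between $U_1$ and $U_2$. Each red graph is therefore a disjoint union of two graphs of bandwidth at most $c$, and so has bandwidth at most $c$.

In both cases $\mathcal Q$ refines $\mathcal P(U,\lambda)$, because vertices that shared a layer still do, and the window of each vertex's layer can only grow. Moreover, $\mathcal Q$ has at most $2q$ parts in each layer of $\lambda$.

Now pass from $\mathcal Q$ to $\mathcal P(U,\lambda)$ by merging parts in any order. At any stage, let $X,X'$ be parts in layers $i,j$ with $|i-j|>r$. Then $X'$ is disjoint from $W_i$ and $X$ is disjoint from $W_j$, so $XX'$ is not red by $(*)$. List the parts layer by layer. Every red edge lies within $r+1$ consecutive layers, which contain at most $2q(r+1)$ parts. Hence the bandwidth is at most $c$. ∎

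## 3. Counting parts

From now on, paths and distances are taken in $G$. Write $N(U)$ for the set of vertices outside $U$ that have a $G$-neighbour in $U$.

**Lemma 5.** *Let $A,U\subseteq V$ with $|A|\le2a$. Suppose that $\lambda\colon V\to\mathbb N_0$ restricts to a layering of $G-A$, and that $N(U)\setminus A$ has at most $k$ vertices in each layer. Then $(U,\lambda)$ is narrow.*

*Proof.* Fix a layer $i$ and let
$$S=A\cup\{v\in N(U):\ |\lambda(v)-i|\le r\}.$$
Then $|S|\le 2a+(2r+1)k$.

Let $u\in U$ lie in layer $i$, and let $w\in V\setminus W_i$. Every $u$–$w$ path of length at most $r$ meets $S$. Indeed, if it avoids $A$, then it stays in layers $i-r,\dots,i+r$. In that case $w\notin U$, and the first vertex of the path outside $U$ belongs to $S$. Consequently
$$uw\in E(H)\iff \operatorname{dist}(u,v)+\operatorname{dist}(v,w)\le r\ \text{ for some }v\in S.$$
So the $H$-neighbours of $u$ outside $W_i$ are determined by its *profile*
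$$\bigl(\min\{\operatorname{dist}(u,v),\,r+1\}\bigr)_{v\in S}.$$
There are at most $(r+2)^{|S|}\le q$ profiles. ∎

## 4. The induction

For a node $x$ of any rooted tree-decomposition $(B_x)$ of $G$, let $V_x$ be the set of vertices that occur only in bags at or below $x$. Let $Y_x$ be the intersection of $B_x$ with its parent bag, with $Y_x=\emptyset$ at the root. We use two standard facts: every clique lies in a bag, and

> (T) $N(V_x)\subseteq Y_x$, and $V_x$ is the disjoint union of $B_x\setminus Y_x$ and the sets $V_y$ for the children $y$ of $x$.

We first glue the decompositions of the torsos into one tree, in the usual way.

**Lemma 6.** *$G$ has a rooted tree-decomposition $(D_z)$, with a set $A_z$ of at most $2a$ vertices and a function $\lambda_z\colon V\to\mathbb N_0$ at each node $z$, such that:*

1. *$\lambda_z$ restricts to a layering of $G-A_z$, and $D_z\setminus A_z$ has at most $k$ vertices in each layer;*
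2. *for each child $z'$ of $z$, either $\lambda_{z'}=\lambda_z$, or $N(V_{z'})\subseteq A_{z'}$ and $\lambda_z$ is constant on $V_{z'}$.*

*Proof.* Root the tree-decomposition $(B_x)$ given in Theorem 3. Let $A_x$ consist of $Y_x$ and the at most $a$ vertices deleted from the torso at $x$. Take a layering $\lambda_x$ and a rooted tree-decomposition $\mathcal D_x$ showing that the torso minus $A_x$ has layered treewidth at most $k$. Add $A_x$ to every bag of $\mathcal D_x$, so that it decomposes the whole torso.

Extend $\lambda_x$ to $V$ as follows. For each child $y$ of $x$ with $Y_y\not\subseteq A_x$, choose a vertex of $Y_y\setminus A_x$ and give its value to all of $V_y$. Give all remaining vertices the value $0$. Thus $\lambda_x$ is constant on $V_y$ for every child $y$.

By (T) and $Y_x\subseteq A_x$, an edge of $G-A_x$ has both ends in one of these sets:

- $B_x\setminus A_x$, where $\lambda_x$ was already a layering;
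- $V_y\cup(Y_y\setminus A_x)$ for a child $y$, where any two values differ by at most 1, because $Y_y\setminus A_x$ is a (possibly empty) clique of the torso;
- $V\setminus(V_x\cup Y_x)$, where $\lambda_x=0$.

So $\lambda_x$ restricts to a layering of $G-A_x$.

For each child $y$ of each node $x$, attach the root of $\mathcal D_y$ below a node of $\mathcal D_x$ whose bag contains the clique $Y_y$. Both joined bags contain $Y_y$, so the result is a tree-decomposition $(D_z)$ of $G$. Give every node of $\mathcal D_x$ the set $A_x$ and the function $\lambda_x$. Then (1) holds.

For (2), if $z$ and $z'$ belong to the same $\mathcal D_x$, then $\lambda_{z'}=\lambda_z$. Otherwise $z$ belongs to some $\mathcal D_x$ and $z'$ is the root of $\mathcal D_y$ for a child $y$ of $x$. Then $V_{z'}=V_y$, the function $\lambda_x$ is constant on this set, and $N(V_y)\subseteq Y_y\subseteq A_y$. ∎

**Proof of Theorem 3.** Take the decomposition from Lemma 6. Halving gives the following for every node $z$.

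> $(\dagger)$ If $(U,\lambda_z)$ is good and $N(U)\subseteq A_z$, then $(U,\mu)$ is good for every $\mu$ that is constant on $U$.

Indeed, each function $\lfloor\lambda_z/2^j\rfloor$ restricts to a layering of $G-A_z$, and $N(U)\setminus A_z$ is empty. So all the pairs $(U,\lfloor\lambda_z/2^j\rfloor)$ are narrow by Lemma 5, and good by repeated halving. For large $j$ this says that $(U,0)$ is good. Every $\mu$ that is constant on $U$ gives the same partition $\mathcal P(U,0)$, in a single layer. This proves $(\dagger)$.

We now show, from the leaves up, that $(V_z,\lambda_z)$ is good for every node $z$. For each child $z'$ of $z$, the pair $(V_{z'},\lambda_{z'})$ is good by induction. By Lemma 6(2) and $(\dagger)$, so is $(V_{z'},\lambda_z)$.

Build $V_z$ from the empty set by adding the sets $V_{z'}$ one at a time, and then the vertices of $V_z\cap D_z$ one at a time. Each set $U$ along the way is either a union of sets $V_{z'}$, or is $V_z$ minus a subset of $D_z$. In both cases (T) gives $N(U)\subseteq D_z$. Hence $(U,\lambda_z)$ is narrow by Lemmas 5 and 6(1), and good by the union move. This completes the induction.

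At the root, $V_z=V$ and $N(V)=\emptyset$. By $(\dagger)$, the partition $\mathcal P(V,0)=\{V\}$ is reachable. ∎

This completes the proof of Theorem 1.

The version in [4] for other graph parameters also follows. A graph of bandwidth at most $c$ is a subgraph of $P\boxtimes K_c$ for a path $P$: cut its vertex list into blocks of $c$. So Theorem 1 holds with bandwidth replaced by any subgraph-monotone parameter that, for each fixed $c$, is bounded on the graphs $P\boxtimes K_c$. The parameters allowed in [4] have this property, since the host graphs $S_{x,c,r}$ used there contain $P_x\boxtimes K_c$, where $P_x$ is the $x$-vertex path.

## 5. Explicit bounds

This section is not needed for Theorem 1. The value of $q$ was used only in the last line of the proof of Lemma 5. Any positive integer that bounds the number of profiles of vertices of $U$ on $S$ can replace it.

**Corollary 7.**

1. *If $G$ has layered treewidth at most $k$, then $\operatorname{bw}^{\downarrow}(G^r)<2(r+1)^{(2r+1)k+1}$.*
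2. *If $t\ge3$ and $G$ is $K_t$-minor-free, then $\operatorname{bw}^{\downarrow}(G^r)=O_t(r^{2t-1})$.*
3. *If $G$ has Euler genus at most $\gamma$, then $\operatorname{bw}^{\downarrow}(G)\le164\gamma+179$.*

For comparison, the proof in [4] gives $(r+1)^{O_t(r)}$ in (2) and $164\gamma+466$ in (3). Parts (1) and (3) do not use Theorem 2.

*Proof.* (1) Use the decomposition with one bag, and $a=0$. In Lemma 5 the set $S\subseteq N(U)$ is then disjoint from $U$. No profile has an entry $0$, so $q=(r+1)^{(2r+1)k}$ suffices.

(2) Joret and Rambaud [10, Section 2.2] show that the vertices of a $K_t$-minor-free graph have at most $((r+1)|S|)^{t-1}+1$ profiles on a set $S$. Here $|S|=O_t(r)$, so we may take $q=O_t(r^{2t-2})$.

(3) The graph $G$ has layered treewidth at most $2\gamma+3$ [7, Theorem 12]. Proceed as in (1), with $r=1$. We must count the distinct neighbourhoods in $S$ of vertices outside $S$, where $|S|\le s:=6\gamma+9$. We repeat the short count from [4].

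Pad $S$ with new isolated vertices so that $|S|=s$, and choose one vertex outside $S$ for each neighbourhood that occurs.

- At most $1+s$ chosen vertices have at most one neighbour in $S$.
- Those with exactly two neighbours in $S$ can be replaced by edges, giving a simple graph on $S$ of Euler genus at most $\gamma$. By Euler's formula there are at most $3(s+\gamma-2)$ of them.
- If $m$ chosen vertices have at least three neighbours in $S$, then Euler's formula for bipartite graphs gives $3m\le2(s+m+\gamma-2)$. So $m\le2(s+\gamma-2)$.

Thus $q=6s+5\gamma-9=41\gamma+45$ suffices, and $4q-1=164\gamma+179$. ∎
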